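\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\bs}{\backslash}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Nilpotent aspherical Sasakian manifolds: a short proof]{A short proof of the rigidity of nilpotent aspherical Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Nicola and Yudin that Heisenberg
nilmanifolds are, up to diffeomorphism, the only compact aspherical Sasakian
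manifolds with nilpotent fundamental group. The diffeomorphism is obtained from
an arbitrary homotopy equivalence by solving finitely many Poisson equations.
\end{abstract}

\maketitle

\section{Introduction}

A geometric structure can restrict both the homotopy type and the smooth
structure of the manifold that carries it. Kähler geometry gives a model case.
A Kähler nilmanifold is a torus, by Benson and Gordon~\cite{BG}, and a compact
Kähler manifold with the homotopy type of a torus is biholomorphic to a complex
torus, see Baues and Cortés~\cite{BC}. In Sasakian geometry, tori are replaced by
compact quotients of the Heisenberg group $H(1,n)$ of dimension $2n+1$.
Cappelletti-Montano, De Nicola, Marrero and Yudin~\cite{CDMY} proved that no other
nilmanifold is Sasakian, and Kasuya~\cite{Kas} simplified their argument.

A manifold is \emph{aspherical} when its universal cover is contractible. If such
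a manifold is compact and its fundamental group is nilpotent, then it has the
homotopy type of a nilmanifold, but its smooth structure may be exotic. De Nicola
and Yudin showed that a Sasakian structure rules this out.

\begin{theorem}[{\cite[Theorem~1.1]{DY}}]\label{main}
Let $(M^{2n+1},\varphi,\xi,\eta)$ be a compact aspherical Sasakian manifold whose
fundamental group is nilpotent. Then $\pi_1(M)$ is isomorphic to a lattice
$\Gamma$ in $H(1,n)$, and there is a diffeomorphism $M\to\Gamma\bs H(1,n)$ that
carries $(\varphi,\xi,\eta)$ to a second type deformation of a left-invariant
normal almost contact structure.
\end{theorem}

Regular Sasakian structures had been treated by Baues and Kamishima~\cite{BK}, by
reduction to~\cite{BC}. The only proof of the general case known to us is that
of~\cite{DY}. It relies on Sullivan and Tievsky models, the transverse
$dd^c$-lemma, Nomizu's theorem, a prior identification of the Malcev completion,
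a classification of flat Lie algebra valued forms, resolution of singularities,
and the theory of analytic coverings.

The proof given here needs none of these, and it does not invoke the results of
\cite{BG,BC,CDMY,BK}. Apart from basic differential and Sasakian geometry, it uses
Malcev's theorems on lattices, the Hodge theorem in degrees $0$ and $1$, and three
textbook facts from several complex variables. It also shows that the
left-invariant structure is Sasakian.

There are three stages. First, we deform a homotopy equivalence $h$ from $M$ to a
nilmanifold until all left-invariant $1$-forms pull back to coclosed forms. Such
a map automatically sends the Reeb field to a central left-invariant field. This
observation is the source of the simplification, since it lets us compare the two
manifolds directly, whether or not the Reeb orbits are closed. Second, a single
integral identity, \eqref{key} below, shows that the Lie algebra is Heisenberg and
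supplies its Sasakian structure. Third, $h$ restricts to holomorphic maps between
transversals to the two flows, and counting preimages shows that $h$ is a
diffeomorphism.

Each stage has precedents. Maps to nilmanifolds built from a Hodge decomposition
go back to K.-T.~Chen~\cite{Chen}, and the coclosed normalization appears in
Katsuda's work~\cite[\S6.3]{Kat}. Making maps to aspherical spaces equivariant is
a classical theme in transformation groups~\cite{CR,GLO}. The second stage adapts
the Lefschetz argument of~\cite{BG}; see~\cite{AG} for the Lefschetz condition on
contact solvmanifolds. The third follows the principle of~\cite{BC} that a finite
holomorphic map of degree one is invertible. As in~\cite{DY}, finiteness comes from
the exactness of a Kähler form.

Section~\ref{prelim} fixes conventions and states the results we quote. The map
$h$ is constructed in Section~\ref{maps}. Section~\ref{forms} contains two lemmas
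on basic forms, and Theorem~\ref{main} is proved in Section~\ref{proof}.

\section{Preliminaries}\label{prelim}

Compact manifolds are connected and have no boundary. We assume $n\ge1$, the case
of the circle being trivial.

\subsection{Sasakian manifolds}
Our references are~\cite{Blair,BoGa}, and our conventions are those of~\cite{DY}.
A triple $(\varphi,\xi,\eta)$ with $\varphi^2=-\id+\xi\otimes\eta$ and
$\eta(\xi)=1$ is an \emph{almost contact structure}; it satisfies $\varphi\xi=0$
and $\eta\circ\varphi=0$. It is \emph{normal} if
\begin{equation}\label{normal}
\varphi^2[X,Y]+[\varphi X,\varphi Y]-\varphi[\varphi X,Y]-\varphi[X,\varphi Y]
=-d\eta(X,Y)\,\xi,
\end{equation}
and \emph{Sasakian} if moreover
$g(X,Y)=\frac12d\eta(\varphi X,Y)+\eta(X)\eta(Y)$ is a Riemannian metric.
A form $\sigma$ is \emph{basic} if $i_\xi\sigma=0$ and $\lie_\xi\sigma=0$. The
\emph{second type deformations} of $(\varphi,\xi,\eta)$ are the structures
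\[
(\varphi-\xi\otimes\beta,\ \xi,\ \eta-\beta\circ\varphi),
\qquad \beta \text{ a basic $1$-form}.
\]

Let $M^{2n+1}$ be Sasakian. The field $\xi$ is Killing and preserves $\varphi$ and
$\eta$. The complex structure induced by $\varphi$ on $TM/\R\xi$ makes each
hypersurface transverse to $\xi$ a complex manifold, on which $-\frac12d\eta$ is a
Kähler form. Basic forms are locally pulled back from these hypersurfaces, so they
decompose into types $(p,q)$.

At each point there is an orthonormal coframe $\eta,p_1,q_1,\dots,p_n,q_n$ with
$q_j\circ\varphi=p_j$ and $d\eta=2\sum q_j\wedge p_j$. In this coframe one reads
off that, for $1$-forms $\alpha,\alpha'$ vanishing on $\xi$,
\begin{equation}\label{pointwise}
2n\,\alpha\wedge(\alpha'\circ\varphi)\wedge(d\eta)^{n-1}
=g(\alpha,\alpha')\,(d\eta)^n .
\end{equation}
We orient $M$ by $\eta\wedge(d\eta)^n$, a constant multiple of the volume form.
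Basic forms of degree $2n+1$ are zero. Hence, for $M$ compact, Stokes' theorem gives
\begin{equation}\label{stokes}
\int_M\eta\wedge d\tau=\int_M d\eta\wedge\tau=0
\quad\text{for every basic $(2n-1)$-form $\tau$.}
\end{equation}

\subsection{Nilmanifolds}
We use two theorems of Malcev, see~\cite[Theorems 2.18 and 2.11]{Rag}.
\begin{enumerate}[(M1)]
\item Every finitely generated torsion-free nilpotent group $\Gamma$ is a cocompact
lattice in a simply connected nilpotent Lie group $G$.
\item Every homomorphism from $\Gamma$ to a simply connected nilpotent Lie group
extends uniquely to a Lie group homomorphism defined on $G$.
\end{enumerate}
The \emph{nilmanifold} $N=\Gamma\bs G$ is compact, orientable and aspherical. We
regard elements of the Lie algebra $\g$ and of $\bigwedge\g^*$ as left-invariant
fields and forms on $N$. Thus $d\alpha(v,w)=-\alpha([v,w])$ for $\alpha\in\g^*$,
and the space $Z^1\subset\g^*$ of closed forms is the annihilator of $[\g,\g]$.
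By (M2), taking periods gives an isomorphism
\begin{equation}\label{H1}
Z^1=\Hom(G,\R)\xrightarrow{\ \cong\ }\Hom(\Gamma,\R)=H^1(N,\R).
\end{equation}

\subsection{Holomorphic maps}
The following facts can be found in~\cite[Ch.~0, \S2 and Ch.~5, \S2]{GH}.
\begin{enumerate}[(C1)]
\item In a Kähler manifold with exact Kähler form $\kappa$, compact analytic
subsets are finite. (On a component of dimension $k>0$ the integral of $\kappa^k$
would be positive, but it is zero by Stokes' theorem for analytic sets.)
\item A holomorphic map with finite fibers between complex manifolds of equal
dimension is open.
\item An injective holomorphic map between complex manifolds of equal dimension
has no critical points.
\end{enumerate}

\section{Coclosed maps to nilmanifolds}\label{maps}

This section is purely Riemannian. On a compact oriented Riemannian manifold, the
Lie derivative along a Killing field $\xi$ commutes with $d$ and with the
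codifferential $\delta$, and it is skew-adjoint for the $L^2$ product. It kills
every harmonic form $\zeta$, because $\lie_\xi\zeta=d\,i_\xi\zeta$ is both harmonic
and exact.

\begin{proposition}\label{gauge}
Let $M$ be a compact oriented Riemannian manifold and $N=\Gamma\bs G$ a nilmanifold.
Every smooth map $M\to N$ that is surjective on fundamental groups is homotopic to
a smooth map $h$ with the following properties.
\begin{enumerate}[(i)]
\item For every $\alpha\in\g^*$, the form $h^*\alpha$ is coclosed.
\item For every Killing field $\xi$ on $M$, there is a central element $z\in\g$
such that $Th\circ\xi=z\circ h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a basis $e_1,\dots,e_m$ of $\g$ such that $[\g,e_k]$ lies in the span of
$e_{k+1},\dots,e_m$ for each $k$. For the dual basis, $de^k$ is then a combination
of the products $e^i\wedge e^j$ with $i,j<k$. Given $h\colon M\to N$, put
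$\omega^k=h^*e^k$ and $\omega=\sum\omega^k\otimes e_k$.

(i) The group $G$ acts on $N$ from the right. For $f\in C^\infty(M)$, the map
$h\cdot\exp(fe_k)$ is homotopic to $h$, and passing to it replaces $\omega$ by
\[
\Ad(\exp(-fe_k))\,\omega+df\otimes e_k .
\]
This leaves $\omega^1,\dots,\omega^{k-1}$ unchanged and adds $df$ to $\omega^k$.
Since $\delta\omega^k$ has mean zero, we can solve $\delta df=-\delta\omega^k$.
Doing so for $k=1,\dots,m$ in turn makes every $\omega^k$ coclosed.

(ii) We first show, by induction on $k$, that $\zeta=\lie_\xi\omega^k$ is zero.
It is coclosed by (i). It is closed because $d\omega^k$ is a constant coefficient
combination of the $\omega^i\wedge\omega^j$ with $i,j<k$. So $\zeta$ is harmonic, and
\[
(\zeta,\zeta)_{L^2}=(\lie_\xi\omega^k,\zeta)_{L^2}
=-(\omega^k,\lie_\xi\zeta)_{L^2}=0 .
\]

Lift $h$ to $\tilde h\colon\widetilde M\to G$, and lift the flow of $\xi$ to a flow
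$\phi_t$ on the universal cover $\widetilde M$. As $\lie_\xi\omega=0$, the maps
$\tilde h\circ\phi_t$ and $\tilde h$ pull back the Maurer--Cartan form to the same
form. They therefore differ by a left translation:
\[
\tilde h\circ\phi_t=c_t\,\tilde h,\qquad c_t\in G .
\]
The flow commutes with deck transformations and $\pi_1(M)\to\Gamma$ is onto, so
$c_t$ commutes with $\Gamma$. By the uniqueness in (M2), conjugation by $c_t$ is the
identity of $G$. Thus $c_t$ is a smooth curve in the center of $G$, and
$z=\dot c_0$ has the required property.
\end{proof}

\section{On basic forms of Sasakian manifolds}\label{forms}

Here $M^{2n+1}$ is a compact Sasakian manifold. Parts (i) and (iii) of the first
lemma are classical~\cite{Tac,Fuj}. We include the short proof.

\begin{lemma}\label{harmonic}
Let $\alpha$ be a $1$-form on $M$.
\begin{enumerate}[(i)]
\item If $\alpha$ is harmonic, then it is basic.
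\item If $\alpha$ is basic and coclosed, and $d\alpha$ has type $(1,1)$, then
$\alpha\circ\varphi$ is closed.
\item If $\alpha$ is harmonic, then so is $\alpha\circ\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) From $\lie_\xi\alpha=0$ and $d\alpha=0$ we see that $\alpha(\xi)$ is a constant.
It is zero, since $\alpha(\xi)\,\eta\wedge(d\eta)^n=\alpha\wedge(d\eta)^n$ is exact.

(ii) By~\eqref{pointwise}, the Hodge dual of a basic $1$-form $\alpha$ is a nonzero
constant multiple of $\eta\wedge(\alpha\circ\varphi)\wedge(d\eta)^{n-1}$. So, for
basic $\alpha$,
\begin{equation}\label{coclosed}
\delta\alpha=0\iff d(\alpha\circ\varphi)\wedge(d\eta)^{n-1}=0 .
\end{equation}
The $(2,0)$-part of the real form $\sigma=d(\alpha\circ\varphi)$ is $\sqrt{-1}$ times
that of $d\alpha$, so $\sigma$ has type $(1,1)$. At a given point we can choose the
coframe so that $\sigma=2\sum\lambda_j\,q_j\wedge p_j$, and \eqref{coclosed} says
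that $\sum\lambda_j=0$. For $n=1$ this gives $\sigma=0$. For $n\ge2$ it gives
\[
n(n-1)\,\sigma^2\wedge(d\eta)^{n-2}
=\sum_{i\ne j}\lambda_i\lambda_j\,(d\eta)^n=-\sum_j\lambda_j^2\,(d\eta)^n .
\]
The left side is the differential of a basic form, so $\sigma=0$ by~\eqref{stokes}.

(iii) The form $\alpha\circ\varphi$ is closed by (i) and (ii). It is coclosed
by~\eqref{coclosed}, because $\alpha\circ\varphi^2=-\alpha$ is closed.
\end{proof}

\begin{lemma}\label{integrals}
Let $\eta'$ be a $1$-form such that $\eta'-\eta$ is basic. If $0\le k\le n$ and
$\sigma$ is a closed basic form of degree $2n-2k$, then
\[
\int_M\eta'\wedge(d\eta')^k\wedge\sigma=\int_M\eta\wedge(d\eta)^k\wedge\sigma .
\]
\end{lemma}

\begin{proof}
We have $(d\eta')^k\wedge\sigma=(d\eta)^k\wedge\sigma+d\tau$ with $\tau$ basic. The
product of this basic $2n$-form with $\eta'-\eta$ is zero. Now apply~\eqref{stokes}.
\end{proof}

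\section{Proof of Theorem~\ref{main}}\label{proof}

The group $\Gamma=\pi_1(M)$ is finitely generated and torsion-free, because $M$ is
compact and aspherical. Let $N=\Gamma\bs G$ be the nilmanifold given by (M1). Both
$M$ and $N$ are of type $K(\Gamma,1)$, so there is a smooth homotopy equivalence
$h\colon M\to N$. In particular $\dim N=2n+1$ and $\deg h=\pm1$. We choose $h$ as in
Proposition~\ref{gauge}, and let $z\in\g$ be the central element with
\[
Th\circ\xi=z\circ h .
\]
A map of nonzero degree has a regular point, so $z\neq0$. Fix $\theta\in\g^*$ with
$\theta(z)=1$. As $z$ is central, $i_zd\theta=0$, and the form
\[
\chi=h^*\theta-\eta
\]
is basic. Lemma~\ref{integrals} yields
\begin{equation}\label{volume}
\int_Mh^*\bigl(\theta\wedge(d\theta)^n\bigr)=\int_M\eta\wedge(d\eta)^n=:V>0 .
\end{equation}
Hence $\theta\wedge(d\theta)^n\ne0$. It follows that the linear map
\[
\g\to\g^*,\qquad w\mapsto w^\flat=\tfrac12\,d\theta(\,\cdot\,,w),
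\]
has kernel exactly $\R z$.

For $\alpha\in Z^1$, the form $h^*\alpha$ is closed and coclosed. By~\eqref{H1} and
the Hodge theorem, $h^*$ is an isomorphism from $Z^1$ onto the space of harmonic
$1$-forms on $M$. By Lemma~\ref{harmonic}, all elements of $Z^1$ vanish on $z$, and
we can define an endomorphism $I$ of $Z^1$, with $I^2=-\id$, and an inner product
on $Z^1$ by
\[
h^*(I\alpha)=(h^*\alpha)\circ\varphi,\qquad
\langle\alpha,\alpha'\rangle
=\frac1V\int_Mg(h^*\alpha,h^*\alpha')\,\eta\wedge(d\eta)^n .
\]

\begin{claim}
If $\alpha\in Z^1$ and $w\in\g$ is such that $w^\flat\in Z^1$, then
\begin{equation}\label{key}
(I\alpha)(w)=\langle w^\flat,\alpha\rangle .
\end{equation}
\end{claim}

\begin{proof}
The form $I\alpha\wedge(d\theta)^n$ has top degree and is killed by $i_z$, so it is
zero. Contracting it with $w$, we get
\[
(I\alpha)(w)\,(d\theta)^n=2n\,w^\flat\wedge I\alpha\wedge(d\theta)^{n-1}.
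\]
Multiply by $\theta$, pull back to $M$ and integrate. By~\eqref{volume} and
Lemma~\ref{integrals},
\[
(I\alpha)(w)\,V
=2n\int_M\eta\wedge h^*w^\flat\wedge\bigl((h^*\alpha)\circ\varphi\bigr)
\wedge(d\eta)^{n-1}.
\]
The right side equals $\langle w^\flat,\alpha\rangle V$ by~\eqref{pointwise}.
\end{proof}

\begin{claim}
We have $[\g,\g]=\R z$, and $G\cong H(1,n)$.
\end{claim}

\begin{proof}
Suppose $[\g,\g]\not\subset\R z$. Take the last term of the lower central series
that is not contained in $\R z$, and pick an element $w\notin\R z$ in it. Then
\[
w\in[\g,\g],\qquad [\g,w]\subset\R z,\qquad w^\flat\ne0 .
\]
Since $z$ is central, the Jacobi identity gives $[[\g,\g],w]=0$. So
$w^\flat=-\frac12\theta([\,\cdot\,,w])$ vanishes on $[\g,\g]$, that is,
$w^\flat\in Z^1$. But $Iw^\flat\in Z^1$ vanishes on $w\in[\g,\g]$, and \eqref{key}
gives
\[
0=(Iw^\flat)(w)=\langle w^\flat,w^\flat\rangle>0,
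\]
a contradiction. Thus $[v,w]=-d\theta(v,w)\,z$ for all $v,w\in\g$. As $d\theta$ is
nondegenerate on $\g/\R z$, this is the Heisenberg bracket.
\end{proof}

Now $Z^1$ is the annihilator of $z$. So $\g^*=Z^1\oplus\R\theta$, and
$w^\flat\in Z^1$ for all $w\in\g$. Define an endomorphism $\varphi_N$ of $\g$ by
\[
\theta\circ\varphi_N=0,\qquad
\alpha\circ\varphi_N=I\alpha\quad\text{for }\alpha\in Z^1 .
\]

\begin{claim}
The triple $(\varphi_N,z,\theta)$ is a left-invariant Sasakian structure on $N$, and
\begin{equation}\label{holo}
Th\circ\varphi\equiv\varphi_N\circ Th\pmod{\R z}.
\end{equation}
\end{claim}

\begin{proof}
From $I^2=-\id$ we get $\varphi_N^2=-\id+z\otimes\theta$. By~\eqref{key},
\[
\tfrac12\,d\theta(\varphi_Nv,w)=(Iw^\flat)(v)=\langle v^\flat,w^\flat\rangle .
\]
So $\frac12d\theta(\varphi_N\,\cdot\,,\cdot)+\theta\otimes\theta$ is symmetric and
positive definite. Symmetry implies $d\theta(\varphi_Nv,\varphi_Nw)=d\theta(v,w)$.
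Since $\varphi_N$ kills all brackets, the left side of~\eqref{normal} reduces to
$[\varphi_Nv,\varphi_Nw]=-d\theta(v,w)\,z$, which proves normality. Finally,
$(h^*\alpha)\circ\varphi=h^*(\alpha\circ\varphi_N)$ for all $\alpha$ in the
annihilator of $z$, and this is~\eqref{holo}.
\end{proof}

\begin{claim}
The map $h$ is a diffeomorphism.
\end{claim}

\begin{proof}
The differential of $h$ sends $\xi$ to $z$. By~\eqref{holo}, it induces a complex
linear map $TM/\R\xi\to TN/\R z$. Hence the Jacobian of $h$ has the same sign at all
regular points. Since $\deg h=\pm1$, \emph{each regular value of $h$ has exactly one
preimage}. It remains to show that every $y\in N$ is a regular value.

Let $D\subset N$ be a small $2n$-disc through $y$ that is transverse to $z$. Then $h$
is transverse to $D$, and $S=h^{-1}(D)$ is a hypersurface transverse to $\xi$. Thus
$S$ and $D$ are complex manifolds of dimension $n$, the restriction
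$u\colon S\to D$ of $h$ is holomorphic, and a point of $S$ is critical for $u$ if and
only if it is critical for $h$.

The fibers of $u$ are fibers of $h$, so they are compact analytic subsets of $S$.
The Kähler form $-\frac12d\eta|_S$ is exact. By (C1) the fibers are finite, and by
(C2) the map $u$ is open. If two points of $S$ had the same image, the images of
disjoint neighborhoods of them would meet in a nonempty open set. By Sard's theorem,
this set would contain a regular value, which would have two preimages. So $u$ is
injective, and by (C3) it has no critical points. Therefore $y$ is a regular value
of $h$.
\end{proof}

To finish, identify $M$ with $N=\Gamma\bs H(1,n)$ by means of $h$, so that $\xi=z$
and $\theta=\eta+\chi$. Consider the basic $1$-form $\beta=-\chi\circ\varphi$.
By~\eqref{holo}, the tensor $\varphi-\varphi_N$ takes values in $\R\xi$, and
\[
\theta\circ(\varphi-\varphi_N)=\theta\circ\varphi=\chi\circ\varphi=-\beta .
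\]
Also $\beta\circ\varphi_N=\beta\circ\varphi=\chi$. Hence
\[
\varphi=\varphi_N-\xi\otimes\beta,\qquad \eta=\theta-\beta\circ\varphi_N .
\]
Thus $(\varphi,\xi,\eta)$ is a second type deformation of $(\varphi_N,z,\theta)$,
and Theorem~\ref{main} is proved.\qed

\begin{remark}
The proof in~\cite{DY} produces an exact form $\beta$, although the theorem does not
assert this. The same refinement holds here. The forms $h^*\theta$ and $\eta$ are
coclosed, the latter because $\xi$ is Killing, and $d\chi=h^*d\theta-d\eta$ has type
$(1,1)$. So $\beta$ is closed by Lemma~\ref{harmonic}(ii). Replacing $\theta$ by
$\theta+\alpha$, with $\alpha\in Z^1$, changes $\beta$ by the arbitrary harmonic form
$-h^*(I\alpha)$. A suitable choice of $\theta$ therefore gives $\beta=df$ with $f$
basic.
\end{remark}

\begin{remark}
The hypotheses on the homotopy groups of $M$ served only to produce a map to a
nilmanifold of the same dimension that has degree $\pm1$ and is bijective on
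$H^1(\,\cdot\,,\R)$. (A map of degree $\pm1$ is surjective on fundamental groups.)
So every such map from a compact Sasakian manifold is homotopic to a diffeomorphism,
and its target is a Heisenberg nilmanifold.
\end{remark}

\end{document}
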